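# A short proof of the Kaplan–Matei formulas for intersections of plane cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Matei counted the pairs of coprime ternary cubic forms over $\mathbb F_q$, for $q>2$, with exactly $k$ common zeros in $\mathbb P^2(\mathbb F_q)$. We give a short proof of their ten formulas, valid for every $q$, using Bézout's theorem and inclusion–exclusion. It needs no coding theory, no arithmetic of elliptic curves and no computer.

## 1. Introduction

We write $[e_n,\dots,e_0]$ for the polynomial $e_nq^n+\dots+e_0$, and we put $(x)_j=x(x-1)\cdots(x-j+1)$. Let
$$N=q^2+q+1,\qquad \Gamma=q^3(q-1)^2(q+1)N,\qquad \Omega=q^4(q-1)^4(q+1)^2N .$$

**Theorem.** *Let $q$ be any prime power. Let $c_k$ be the number of ordered pairs of nonzero cubic forms in $\mathbb F_q[x,y,z]$ that have no common factor over $\overline{\mathbb F}_q$ and have exactly $k$ common zeros in $\mathbb P^2(\mathbb F_q)$. Then*
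$$
\begin{aligned}
c_0&=\frac{q\,\Omega}{45360(q-1)}\,[16687,-16687,15988,882,-4662,3192,4397,-2507,-2170],\\
c_1&=\frac{\Omega}{40320\,q(q+1)(q-1)^2}\,[14833,-1,16730,-10240,17213,693,24080,\\
&\hspace{13em}-8630,-33236,76978,700,-99120,40320],\\
c_2&=\frac{\Omega}{5040(q-1)^2}\,[927,1,1634,742,1589,1729,4106,-25362,64824,-67830,22680],\\
c_3&=\frac{\Omega}{4320(q-1)}\,[265,527,1105,1533,3690,5958,-19780,67402,-56740,11880],\\
c_4&=\frac{\Omega}{720(q-1)}\,[11,34,48,182,109,-1564,7832,-13292,7120,-600],\\
c_5&=\frac{\Omega}{2880}\,[9,40,151,50,-874,8670,-21066,14820,-360],\\
c_6&=\frac{q\,\Omega}{2160}\,[1,9,-5,-17,910,-4316,7416,-4670],\\
c_7&=\frac{q(q-2)\,\Omega}{10080}\,[1,2,25,288,-1692,3574,-3290],\\
c_8&=\frac{q(q-2)(q-3)\,\Omega}{5040}\,[1,6,-31,69,-105],\\
c_9&=\frac{q(q-2)\,\Omega}{362880}\,[1,2,-73,344,-838,1754,-2030].
\end{aligned}
$$

**Previous work.** For $q>2$ this is Theorem 1 of Kaplan and Matei [KM], with denominators cleared. The leading terms follow from earlier work of Entin [En].

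The proof in [KM] is the only one I know of. It applies a MacWilliams identity to the second weight enumerator of the Reed–Muller code of plane cubics, and solves the resulting linear system in Sage. It has three main inputs:

1. The classification of the supports of dual codewords of weight at most 9, and the enumeration of pairs of such codewords.
2. The distribution of common zeros for pairs of cubics with a common component. This uses the analogous theorem for affine conics, proved by another MacWilliams computation.
3. The weight enumerator of a single cubic, due to Elkies, and its moments (see [K]). These rest on work of Deuring, Waterhouse, Schoof, Birch and Ihara.

Appendix A of [KM] also gives a direct geometric count equivalent to the formula for $c_9$.

**What is new.** The proof below uses none of these three inputs, and it includes $q=2$.

The MacWilliams identity concerns all pairs of cubics, so it must account for all dependent configurations of up to nine points. We take factorial moments over the *coprime* pairs only. Then only configurations with no four points on a line and no seven on a conic contribute. For these, every linear system we need has the expected dimension, and one inclusion–exclusion formula, equation (2), gives the moments of orders $0$ to $8$. One more number is needed, and we count $c_8$ directly.

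**What is borrowed.** Recovering a weight distribution from its moments is standard; see for example [JP]. Lemma 1 is classical; see [H, §V.4] and [EGH]. The idea of reaching nine points from eight, and the three families of singular cubics in §4, come from [KM, Appendix A], where Dolgachev is thanked for suggestions.

All of this is proved here. We assume only Bézout's theorem, the basic properties of intersection numbers [F, §§3.3, 5.3], and the following standard list of conics over $\mathbb F_q$. The last column defines the Möbius function $\mu$ on conics.

| conic | number | rational points | $\mu$ |
|---|---|---|---|
| line pair (two distinct rational lines) | $\binom N2$ | $2q+1$ | $1$ |
| smooth | $q^5-q^2$ | $q+1$ | $-1$ |
| two conjugate lines | $N\binom q2$ | $1$ | $-1$ |
| double line | $N$ | $q+1$ | $0$ |

## 2. Pencils through given points

Points, curves and forms are defined over $\mathbb F_q$ unless they are called geometric. A *pencil* is a two-dimensional space of forms of the same degree. For $n\ge2$, an $n$-dimensional space of forms contains
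$$G_n=\frac{(q^n-1)(q^{n-1}-1)}{(q^2-1)(q-1)}$$
pencils. Thus $G_2=1$ and $G_3=N$. Put $G_n=0$ for $n\le1$.

Call a pencil of cubics *good* if its members have no common factor. This condition is the same over $\mathbb F_q$ and over $\overline{\mathbb F}_q$, because greatest common divisors are unchanged by field extension. Let $n_k$ be the number of good pencils with exactly $k$ rational base points. A coprime pair of cubics is an ordered basis of a good pencil, so
$$c_k=(q^2-1)(q^2-q)\,n_k=\frac{\Omega}{\Gamma}\,n_k .$$

A *tuple* will mean an ordered tuple of distinct points. Let $p_j=\sum_k(k)_j\,n_k$. This is the number of pairs consisting of a $j$-tuple and a good pencil through it. Bézout's theorem gives $n_k=0$ for $k>9$, so binomial inversion gives
$$c_k=\frac{\Omega}{k!}\sum_{j=k}^{9}\frac{(-1)^{j-k}}{(j-k)!}\,\frac{p_j}{\Gamma}. \tag{1}$$

Call a tuple *admissible* if no four of its points are collinear. A singular conic contains at most six points of an admissible tuple. By Bézout's theorem, a line through four base points of a pencil of cubics divides every member, and so does a smooth conic through seven. Hence every tuple of base points of a good pencil is admissible and has no seven points on a conic.

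**Lemma 1.** *An admissible $j$-tuple $S$ imposes independent conditions on forms of degree $d$ in the following cases:*

*(i) $d=1$ and $j\le2$, or $d\in\{2,3\}$ and $j\le 2d+1$;*

*(ii) $d=3$, $j=8$, and no seven points of $S$ lie on a conic.*

*Proof.* Fix $P\in S$. We need a curve of degree $d$ that contains $S\setminus\{P\}$ and misses $P$. The lines through $P$ split $S\setminus\{P\}$ into groups of size at most two.

(i) List the other points as $P_1,\dots,P_{j-1}$, with the points of each group adjacent. Then $P_i$ and $P_{i+d}$ are never in the same group. So for $1\le i\le d$ there is a line that misses $P$ and contains whichever of $P_i,P_{i+d}$ exist. Take the product of these $d$ lines.

(ii) Since seven is odd, some group is a single point $A$. Choose distinct points $B,B'\in S\setminus\{P,A\}$. Let $Q$ be the conic through the five points $S\setminus\{P,A,B\}$, and let $Q'$ be the conic through $S\setminus\{P,A,B'\}$.

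Suppose both contain $P$. Then they share the five points $S\setminus\{A,B,B'\}$, so they coincide by (i). This conic contains the seven points $S\setminus\{A\}$, a contradiction. So one of them, say $Q$, misses $P$. Take the product of $Q$ and the line $AB$. ∎

By (i), an admissible $r$-tuple lies on exactly $G_{3-r}$ pencils of lines and exactly $G_{6-r}$ pencils of conics. This holds for every $r$, since two points lie on only one line and an admissible 5-tuple lies on only one conic.

**Lemma 2.** *Let $S$ be an admissible $j$-tuple with $j\le8$. If $j=8$, assume that no seven of its points lie on a conic. Then the number of good pencils through $S$ is*
$$G_{10-j}-\sum_{\text{lines }L}G_{6-|S\setminus L|}+\sum_{\text{conics }Q}\mu(Q)\,G_{3-|S\setminus Q|}. \tag{2}$$

*Proof.* The greatest common divisor of a pencil $\Pi$ of cubics has degree at most two. So its set of $\mathbb F_q$-irreducible factors is empty, one line, two lines, or one conic. In each case
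$$1-\#\{L: L\mid\Pi\}+\sum_{Q\mid \Pi}\mu(Q)$$
equals $1$ if $\Pi$ is good and $0$ otherwise.

Sum this over all pencils of cubics through $S$. By Lemma 1 there are $G_{10-j}$ of them. Those divisible by a given line or conic $D$ are the products of $D$ with a pencil of degree $3-\deg D$ through $S\setminus D$, and we have just counted these. ∎

## 3. The moments $p_0,\dots,p_8$

Let $a_j$ be the number of admissible $j$-tuples. Summing (2) over them gives
$$p_j=G_{10-j}\,a_j-\Lambda_j+K_j\qquad(0\le j\le7), \tag{3}$$
where $\Lambda_j$ and $K_j$ are the totals of the sums over lines and over conics.

For $j=8$ we have $|S\setminus L|\ge5$ and $|S\setminus Q|\ge2$ in Lemma 2, so (2) equals $1$. Thus $p_8$ is the number of admissible 8-tuples with no seven points on a conic. A conic through seven points of an admissible 8-tuple is smooth, and there is at most one such conic. Conversely, every 8-tuple with seven points on a smooth conic is admissible. Hence
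$$p_8=a_8-(q^5-q^2)\big((q+1)_8+8q^2(q+1)_7\big). \tag{4}$$

We now find $\Lambda_j$, $K_j$ and $a_j$. Terms with a negative index are zero.

**Lines.** Fix a line $L$ and $i\le3$ points on it. For $r\le4$, let $\theta_{i,r}$ be the number of $r$-tuples off $L$ that form an admissible tuple together with these $i$ points. There are $q^2+q$ other lines, each with $q$ points off $L$, and $iq$ of them pass through one of the $i$ points. We must exclude four new points on any line, and exactly three new points on one of these $iq$ lines. So
$$
\begin{aligned}
\theta_{i,r}&=(q^2)_r\qquad(r\le2),\\
\theta_{i,3}&=(q^2)_3-iq\,(q)_3=q^2(q-1)\big((q+1)(q^2-2)-i(q-2)\big),\\
\theta_{i,4}&=(q^2)_4-(q^2+q)(q)_4-4iq\,(q)_3\,(q^2-q)\\
&=q^3(q-1)^2\big((q+1)(q^2+q-5)-4i(q-2)\big).
\end{aligned}
$$
Let $\lambda_{i,r}$ count the pairs $(L,S)$ in which $S$ is an admissible tuple with $i$ points on $L$ and $r$ points off $L$. Then
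$$\lambda_{i,r}=N\binom{i+r}{i}(q+1)_i\,\theta_{i,r},\qquad \Lambda_j=\sum_{\substack{i+r=j\\ i\le3,\ r\le4}}G_{6-r}\,\lambda_{i,r}. \tag{5}$$

**Conics.** A conic $Q$ contributes $\mu(Q)N$ to (2) if it contains $S$. It contributes $\mu(Q)$ if it misses exactly one point of $S$, and $0$ otherwise. An admissible tuple on $Q$ stays admissible when a point off $Q$ is added, because a line through that point meets $Q$ at most twice.

Every tuple on an $\mathbb F_q$-irreducible conic is admissible. A tuple on a line pair is admissible exactly when it has at most three points on each line. So the number $s_j$ of admissible $j$-tuples on a given line pair is $(2q+1)_j$ for $j\le3$, and
$$s_4=(2q+1)_4-2(q+1)_4,\qquad s_5=5!\left(2\binom q3\binom q2+\binom q2^{2}\right),\qquad s_6=6!\binom q3^{2},\qquad s_7=0 .$$
The two terms of $s_5$ count the tuples that omit and that contain the point where the lines meet. Summing over the three types of conic with $\mu\neq0$ gives
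$$
\begin{aligned}
K_j={}&\binom N2\big(Ns_j+j(q^2-q)s_{j-1}\big)-(q^5-q^2)\big(N(q+1)_j+jq^2(q+1)_{j-1}\big)\\
&-N\binom q2\big(N(1)_j+j(q^2+q)(1)_{j-1}\big).
\end{aligned} \tag{6}
$$

**Admissible tuples.** Let $S$ be an admissible $j$-tuple with $j\le7$. Call a line containing three of its points a *trisecant*. To extend $S$ admissibly, we must avoid its $j$ points and the $q-2$ other points of each trisecant.

A point outside $S$ lies on at most two trisecants, since $j<9$. The points that lie on two correspond to the line pairs containing six points of $S$. Summing over $S$ gives
$$a_0=1,\qquad a_{j+1}=(N-j)\,a_j-(q-2)\,\lambda_{3,j-3}+d_j\qquad(0\le j\le7), \tag{7}$$
where $d_j=0$ for $j\le5$, $d_6=\binom N2s_6$ and $d_7=7(q^2-q)d_6$.

Equations (3)–(7) give $p_0,\dots,p_8$ explicitly. Since $p_8=8!\,n_8+9!\,n_9$ and $p_9=9!\,n_9$, we have
$$p_9=p_8-8!\,n_8 . \tag{8}$$
It remains to find $n_8$.

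## 4. Pencils with exactly eight rational base points

Write $m_P$ for multiplicity at $P$ and $I_P$ for intersection number at $P$. Recall that $I_P$ is additive in each curve and that $I_P(F,E)\ge m_P(F)\,m_P(E)$. Also, $I_P(F,E)=1$ exactly when $F$ and $E$ meet transversally at $P$.

**Lemma 3.** *Good pencils with exactly eight rational base points correspond bijectively to triples $(F,P,T)$ of the following kind. The curve $F$ is a cubic, $P$ is a point with $m_P(F)=2$, and $T$ is a set of seven smooth rational points of $F$ such that*
$$|T\cap C|=3\deg C-m_P(C)\quad\text{for every geometric component $C$ of $F$.} \tag{9}$$

*Proof.* Let $\Pi$ be such a pencil. A ninth geometric base point would be unique, hence fixed by Frobenius, hence rational. So there is none. By Bézout's theorem, one base point $P$ has intersection number $2$, and the other seven have intersection number $1$. Let $T$ be the set of these seven. Every member of $\Pi$ is smooth at each point of $T$.

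Taking the differential at $P$ in an affine chart is a linear map $\Pi\to\mathbb F_q^2$. It has rank one, because rank two would give intersection number $1$ and rank zero would give at least $4$. So exactly one curve $F$ of $\Pi$ is singular at $P$.

Let $E$ be another curve of $\Pi$. Then $2=I_P(F,E)\ge m_P(F)\ge2$. Hence $m_P(F)=2$, and by additivity $I_P(C,E)=m_P(C)$ for every geometric component $C$ of $F$. Bézout's theorem for $C$ and $E$ now gives (9).

Conversely, take a triple $(F,P,T)$. A geometrically irreducible curve $C$ contains at most $3\deg C$ points of $T\cup\{P\}$. This follows from (9) if $C$ is a component of $F$, and from Bézout's theorem otherwise. So no four of these eight points are collinear and no seven lie on a conic.

By Lemmas 1 and 2, the cubics through the eight points form a good pencil. This pencil contains $F$, so its intersection number at $P$ is at least $2$, and it has no further base point. The two constructions are inverse to each other. ∎

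By (9), each geometric component of $F$ contains a smooth rational point of $F$. It is therefore not repeated, and it is fixed by Frobenius. This leaves three shapes for $F$. For each shape we count the triples with $T$ ordered.

**(a) $F$ is geometrically irreducible.** There are $N$ choices of $P$. Take coordinates with $P=(0:0:1)$. Then $F=zA(x,y)+B(x,y)$, where $A$ and $B$ are coprime forms of degrees $2$ and $3$. The points of $F$ other than $P$ are smooth, and they correspond to the points of $\mathbb P^1$ where $A\ne0$.

Up to scalars, there are $\binom{q+1}2$, $q+1$ and $\binom q2$ forms $A$ with two, one and no rational zeros. The corresponding numbers of forms $B$ coprime to $A$ are $q^2(q-1)^2$, $q^3(q-1)$ and $q^4-q^2$. The count is therefore
$$\Gamma\left(\frac{(q-1)_7}{2}+\frac{(q)_7}{q-1}+\frac{(q+1)_7}{2}\right)=\Gamma\,(q-2)_2\,[1,-15,95,-330,609,-420].$$

**(b) $F$ is a smooth conic and a line.** Both pass through $P$. By (9), they carry five and two points of $T$ respectively. Choose the conic, then $P$, then one of the $q$ secants through $P$ or the tangent at $P$. The count is
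$$\binom72(q^5-q^2)(q+1)\big(q\,(q-1)_5(q-1)_2+(q)_5(q)_2\big)=21\,\Gamma\,(q-2)_2\,[1,-11,44,-74,40].$$

**(c) $F$ is three lines.** Exactly two of them pass through $P$. By (9), these carry two points of $T$ each, and the third line carries three. Each line contains $q-1$ smooth points of $F$. The count is
$$\frac{7!}{2!\,2!\,3!}\,N\binom{q+1}2q^2\,\big((q-1)_2\big)^2(q-1)_3=105\,\Gamma\,(q-2)_2\,[1,-5,8,-4].$$

Adding the three counts gives
$$7!\,n_8=\Gamma\,q(q-2)(q-3)\,[1,6,-31,69,-105]. \tag{10}$$

## 5. Expanding the formulas

All ten moments are now known, and the theorem follows by substituting them into (1). We record the intermediate polynomials so that each step can be checked by hand.

Equations (5)–(7) give the following values. Each entry is to be multiplied by the unit of its row.

| $j$ | unit | $a_j$ | $\Lambda_j$ | $K_j$ |
|---|---|---|---|---|
| 0 | $1$ | $1$ | $[1,2,4,5,7,7,7,5,4,2,1]$ | $[-1,-1,0,3,4,3,1,0]$ |
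| 1 | $N$ | $1$ | $[1,3,4,6,7,7,5,4,2,1]$ | $[-1,-1,3,4,3,1,0]$ |
| 2 | $N(N-1)$ | $1$ | $[1,3,5,6,8,5,4,2,1]$ | $[-1,0,7,2,1,0]$ |
| 3 | $N(N-1)$ | $[1,1,-1]$ | $[1,3,7,10,10,3,-1,-1,-1,-1]$ | $[-1,2,13,1,-5,-1,0]$ |
| 4 | $\Gamma/(q-1)$ | $[1,3]$ | $[4,10,24,35,22,2,3]$ | $[-1,5,28,9,-5]$ |
| 5 | $\Gamma$ | $[1,5,1]$ | $[10,30,65,50,-20,5]$ | $[-1,9,48,9,-11]$ |
| 6 | $\Gamma$ | $[1,6,-8,-9,16]$ | $[20,55,-30,-180,145,80]$ | $[-1,12,42,-109,28,64]$ |
| 7 | $\Gamma$ | $[1,7,-27,-27,197,-259,120]$ | $35\,[1,1,-18,35,-19,0]$ | $[-1,6,75,-435,691,-246,-120]$ |

For example, row 6 comes from
$$
\begin{aligned}
a_6/\Gamma&=(N-5)[1,5,1]-10(q-2)(q+1),\\
\Lambda_6/\Gamma&=20N\,[1,1,-5,4]+15\,[1,2,-12,11,0],\\
K_6/\Gamma&=10N(q-2)^2+30(q^2-q)(2q-1)-N(q-2)_3-6q^2(q-2)_2 .
\end{aligned}
$$
One more step of (7) gives
$$a_8=\Gamma\,(q-2)\,[1,10,-41,-143,816,-1103,148,360].$$

Put
$$u=\frac1{q-1},\qquad v=\frac{1-2q}{q(q+1)(q-1)^2}.$$
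Equations (3), (4), (8) and (10) now give
$$
\begin{aligned}
p_0/\Gamma&=[1,1,3,4,7,9,13,15,19]+19u+2u^2+v,\\
p_1/\Gamma&=[1,2,5,8,14,19,26,31,35]+35u+3u^2+v,\\
p_2/\Gamma&=[1,3,7,13,21,29,36,39,37]+39u+2u^2,\\
p_3/\Gamma&=[1,4,9,16,23,27,23,13,14]+18u,\\
p_4/\Gamma&=[1,5,10,14,13,-1,-23,-10,1]-4u,\\
p_5/\Gamma&=[1,6,8,3,-17,-43,6,35,-15],\\
p_6/\Gamma&=[1,7,0,-25,-45,68,86,-110,0],\\
p_7/\Gamma&=[1,8,-20,-76,183,106,-476,280,0],\\
p_8/\Gamma&=[1,8,-69,50,554,-1658,1974,-980,0],\\
p_9/\Gamma&=[1,0,-77,490,-1526,3430,-5538,4060,0].
\end{aligned}
$$

Finally, apply (1) coefficient by coefficient. For $5\le k\le9$ this gives the polynomials of the theorem directly. For instance,
$$10080\,c_7/\Omega=(2p_7-2p_8+p_9)/\Gamma=[1,0,21,238,-2268,6958,-10438,6580,0],$$
which equals $q(q-2)[1,2,25,288,-1692,3574,-3290]$. For $k\le4$ it gives
$$
\begin{aligned}
720\,c_4/\Omega&=[11,45,93,275,384,-1180,6652,-6640,480]-120u,\\
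4320\,c_3/\Omega&=[265,792,1897,3430,7120,13078,-6702,60700,3960]+15840u,\\
5040\,c_2/\Omega&=[927,1855,4417,7721,12614,19236,29964,15330,65520]+47880u+5040u^2,\\
40320\,c_1/\Omega&=[14833,14832,46395,36154,84930,75382,148238,130060,169680]\\
&\qquad+228480u+40320(u^2+v),\\
45360\,c_0/\Omega&=[16687,0,15988,16870,12208,15400,19797,17290,15120]+15120u .
\end{aligned}
$$
Putting each right-hand side over a common denominator gives the remaining five formulas. No step restricts $q$ or the characteristic, so the theorem holds for every prime power $q$. ∎
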